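\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Lifetime of the glassy regime and limiting fluctuation-dissipation
relation in the Kawasaki dynamics of the two-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the Kawasaki dynamics of the $2d$ Ising model, for which
simulations show a glassy regime followed by coarsening. We prove in the
thermodynamic limit that at low temperature, from any homogeneous initial
state, the time-averaged entropy and response of the glass vanish beyond a time
$\beta e^{8\beta}$. Solvable polycrystals show that the exponent $8$ is
optimal, and give an exact, continuously varying fluctuation-dissipation ratio.
At late times and for every $T<T_c$, we prove that the time-averaged coarsening
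length grows at most as $t^{1/3}$, with an explicit amplitude. We also prove
that the fluctuation-dissipation plot measured with a weak random field
converges uniformly to the broken line of infinite effective temperature.
\end{abstract}
\maketitle

A ferromagnet quenched below $T_c$ at fixed magnetization is expected to grow
domains of size $t^{1/3}$~\cite{LS,Huse}, and to violate the
fluctuation-dissipation theorem (FDT) only in the trivial way described by an
infinite effective temperature~\cite{CKP,Barrat}. Krz\c{a}ka{\l}a~\cite{K}
found numerically that the $2d$ Ising model first passes through a very
different regime. Between $\tau_1=e^{4\beta}$ and $\tau_2=e^{8\beta}$ it forms
a polycrystal whose response resembles that of a spin glass. Later, the
measured curves drift slowly towards the trivial one.

To our knowledge, neither the lifetime of this glass nor the behavior that
follows it has been derived from the microscopic dynamics. The rigorous theory
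of low-temperature Kawasaki dynamics concerns finite boxes, single droplets or
dilute gases~\cite{HOS,BL,Kim}. Kohn and Otto~\cite{KO} proved a time-averaged
$t^{1/3}$ bound, but for deterministic continuum equations. Entropy production
bounds FDT violations~\cite{CDK}, but does not determine them in the aging
regime. Franz, M\'ezard, Parisi and Peliti~\cite{FMPP} related these violations
to the statics, using a nucleation argument and assuming stochastic stability.

In this letter we obtain three theorems for the lattice model itself. The first
shows that the glass cannot outlive $\beta\tau_2$; solvable states then show
that this time is optimal up to the factor $\beta$. The second bounds the
late-time growth. The third determines the limiting fluctuation-dissipation
plot, and its proof includes the required stability under a random field. We
end with the questions that remain open.

\paragraph*{Model and methods ---}
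We take $H=-\sum_{\av{xy}}\sigma_x\sigma_y$ on a torus of $N=L^2$ sites, with
$L$ a power of $2$. Let $\sigma^b$ be $\sigma$ with the spins of the pair $b$
exchanged, and $\nabla_bg=g(\sigma^b)-g(\sigma)$. Opposite neighboring spins
are exchanged at the heat-bath rate $c_b=(1+e^{\beta\nabla_bH})^{-1}$, and
$c_b=0$ on satisfied bonds. We write $\pi$ for the unconstrained Gibbs measure
of the torus, and $\av{\cdot}_\pm$ for the pure phases, of magnetization
$\pm m$. Initial laws are translation invariant. \emph{The quench} starts from
independent unbiased spins.

The autocorrelation is $C(t,t_w)=\av{\sigma_0(t)\sigma_0(t_w)}$, at zero field.
To measure the response we switch on at time $t_w$ the fields $T\lambda\xi_x$,
with independent standard Gaussian $\xi_x$, and set
\be
M(t)=\av{\xi_0\sigma_0(t)},\qquad T\chi_\lambda(t,t_w)=M(t)/\lambda .
\ee
The linear susceptibility $\chi$ is the limit $\lambda\to0$, and the
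fluctuation-dissipation ratio is
$X(t,s)=-T\partial_s\chi(t,s)/\partial_sC(t,s)$.

Our main tool is the excess free energy per site in units of $T$,
\be
\phi=N^{-1}S(\mu|\pi)=N^{-1}\sum_\sigma\mu(\sigma)
\ln\frac{\mu(\sigma)}{\pi(\sigma)}\ \in[0,4\beta+\ln2],
\ee
where $\mu$ is the law of the spins. In a field, this and the similar sums
below are computed at fixed $\xi$ and then averaged over $\xi$. The function
$G=\phi-\lambda M$ decreases at the rate
$D=(2N)^{-1}\sum_{b,\sigma}(j-j')\ln(j/j')$, where $j=\mu(\sigma)c_b(\sigma)$
and $j'=\mu(\sigma^b)c_b(\sigma^b)$. Since
$2(j-j')^2\le(j+j')(j-j')\ln(j/j')$, the Cauchy--Schwarz inequality gives the
known speed limit~\cite{speed}
\be
\Big|\frac{d\av g}{dt}\Big|^2\le\frac{ND}{2}
\Big\langle\sum_bc_b(\nabla_bg)^2\Big\rangle
\label{speed}
\ee
for any $g(\sigma,\xi)$. Let $\pi^\xi$ be the Gibbs measure in the field and
$f=\mu/\pi^\xi$. From $(j-j')\ln(j/j')\ge4(\sqrt j-\sqrt{j'})^2$ we also get,
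for each bond,
\be
\sum_\sigma\min\{\pi^\xi(\sigma),\pi^\xi(\sigma^b)\}\,(\nabla_b\sqrt f)^2\le D .
\label{dir}
\ee

We use two standard facts.

(F1) If $L\to\infty$ and $\phi\to0$ at fixed $T<T_c$, every limit of $\mu$ is a
translation invariant Gibbs state, by the variational principle. It is
therefore a mixture of the two phases~\cite{Aiz}. In particular, continuous
observables that are even under spin reversal tend to their values in
$\av{\cdot}_+$.

(F2) Over bounded times, the expectation of a local observable and its
derivative with respect to a local field converge as $L\to\infty$. The limits
are bounded and continuous, in the product topology, as functions of the
initial spins and of the fields. This follows from the construction of the
infinite dynamics~\cite{Liggett} and Duhamel's formula.

\paragraph*{Lifetime of the glassy regime ---}
Call $+$ spins particles and $-$ spins holes. A \emph{corner} is a plaquette
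with an odd number of particles. A polycrystal has a positive density of
corners. Since the equilibrium response $1-m^2$ vanishes as $T\to0$, any
response that survives this limit is glassy.

\medskip\noindent{\bf Theorem 1.} \emph{Fix $\lambda\ge0$ and take any
translation invariant state at $t_w$. Let $\beta$, $L$ and
$(t-t_w)/\beta e^{8\beta}$ tend to infinity in any manner. Then the averages
over $[t_w,t]$ of the density of corners, of the entropy per spin and of $|M|$
tend to zero.}\medskip

The proof rests on a geometric lemma. A configuration of $\mathbb Z^2$ is
\emph{reducible} if a finite sequence of exchanges lowers its energy without
ever exceeding the initial energy by more than $8$. It is \emph{recurrent} if
every finite pattern in it reappears infinitely often along each of the four
lattice directions.

\medskip\noindent{\bf Lemma 1.} \emph{A recurrent configuration with a corner
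is reducible.}\medskip

Removing a particle with $k$ neighboring particles costs $4k-8$, and filling a
hole with $k$ neighboring particles costs $8-4k$. A \emph{sink} is a hole with
$k\ge2$. We can \emph{transfer} a particle to any sink adjacent to its cluster,
by passing the hole through the cluster. Each intermediate state is one removal
away from the state with the sink filled, so the barrier is at most $8$.

A \emph{peak} is a finite horizontal run of particles bordered by holes above
and at both ends. Its end particle has $k\le2$, and $k\le1$ if it is the only
one. Transferring that particle to a sink other than the bordering holes thus
shortens the peak at no cost, or lowers the energy.

\emph{Case 1: there is a peak}, possibly after a rotation or a spin reversal.
Suppose first that the row beneath it has no hole. By recurrence, the row of
the peak contains infinitely many runs, each ending at a sink. Transferring the
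whole peak to distant sinks lowers the energy.

Otherwise recurrence gives three properties:
(a) every row with a hole has infinitely many holes in both directions;
(b) the row beneath the peak has a hole;
(c) every column through the peak has infinitely many particles and holes below
it. Suppose that some irreducible configuration, recurrent or not, has a peak
with (a)--(c). Choose one whose peak $\Pi$ has minimal length $w$, and place
$\Pi$ in row $0$. A configuration reached from it at equal energy, with barrier
at most $8$, is also irreducible. By minimality, no sink below row $0$ touches
the cluster of $\Pi$.

Some particle lies under $\Pi$. If not, and $w\ge2$, two exchanges bring an end
particle under its neighbor and shorten $\Pi$ at no cost. If $w=1$, the
isolated particle walks down until it binds to another one.

Let $B$ be the cluster, within the rows below $0$, of a particle under $\Pi$.
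As no sink in these rows touches it, $B$ contains the fourth site of every
plaquette of which it contains three. It is therefore a product of intervals.
The peak cannot overhang $B$, since that would also create a sink. By (a)--(c),
$B$ is finite, say $B=[1,n]\times[-h,-1]$.

No particle outside the grain $B\cup\Pi$ lies in or touches the rectangle
$[1,n]\times[-h-1,0]$. For the sides this follows from the definition of $B$,
and for the bottom row from the absence of sinks. For the top row, note that
$\Pi$ slides along $B$ by transfers from one end to the other, with barrier at
most $4$. A first contact with another particle would lower the energy.

We now lower the grain by one step, using the motion along the border known
from droplet dynamics~\cite{HOS,BL}. Slide $\Pi$ to the left edge. Shift column
$1$ down by passing a hole from $(1,-h-1)$ to $(1,0)$. If particles remain in
row $0$, slide them one step left, slide the new bottom run one step right, and
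shift column $1$ again. Continue until row $0$ is empty.

The first filling of $(1,-h-1)$ costs $4$, and the removal of the last particle
of $\Pi$ returns $4$. All the other fillings and removals at the ends of these
moves cost nothing. A hole in transit runs along the border and adds at most
$4$. Thus $\Pi$ reaches the bottom at equal energy, with barrier at most $8$.

Complete the bottom row by $n-w$ transfers from the left end of the top row,
and slide the remaining run to the original columns of $\Pi$. The grain has
moved down by one step, and nothing else has changed. Its peak still has length
$w$ and satisfies (a)--(c), so the argument repeats indefinitely. The columns
below the grain are then empty, which contradicts (c).

\emph{Case 2: there is no peak of any sign or orientation.} Draw the domain
walls so that at a checkerboard plaquette each wall turns around a hole. Each
wall is then lined by a connected path of holes. Two successive turns in the
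same sense would bound a peak. A straight half-line issuing from a turn is
excluded by recurrence. A wall through a corner is therefore an infinite
monotone staircase, with a sink at each of its infinitely many concave turns.

Say the particles lining this wall are on its lower left side. By recurrence
that side contains holes. Choose one, $z$, such that the other sites of that
side lying weakly above and to the right of $z$ are all occupied. These sites
are finitely many and include the right neighbor of $z$. Empty them in
decreasing order of the sum of their coordinates. Carry each particle through
the holes to a different distant sink of the staircase, filling the farthest
first.

Each particle has $k\le2$ when it is removed, so the barrier is at most $8$ and
no completed move raises the energy. The right neighbor of $z$ has $k\le1$, so
the energy decreases. This proves Lemma 1.

To prove Theorem 1, fix a finite pattern $P$ that guarantees a reducing path
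$\sigma=\sigma^0,\dots,\sigma^n$, made of a fixed sequence of exchanges.
Suppose $|\xi_x|\le A$ on the support of $P$. Up to factors independent of
$\beta$ and $L$, the ratio $\pi^\xi(\sigma)/\pi^\xi(\sigma^i)$ is at most
$e^{8\beta}$ for all $i$, and at most $e^{-4\beta}$ for $i=n$. Multiply
\[
f(\sigma)\le2f(\sigma^n)
+2n\sum_{i<n}\Big(\sqrt{f(\sigma^{i+1})}-\sqrt{f(\sigma^i)}\Big)^2
\]
by $\pi^\xi(\sigma)$ and sum over $\sigma\in P$. The maps
$\sigma\mapsto\sigma^i$ are injective, so Eq.~(\ref{dir}) gives
\be
{\rm Prob}(P)\le{\rm const}(P,A,\lambda)\,\big(e^{-4\beta}+e^{8\beta}D\big)
+{\rm Prob}\big(\max\nolimits_P|\xi_x|>A\big).
\ee
Now $\int D\,dt\le4\beta+\ln2+\lambda$, and $A$ is arbitrary. Every limit of
the time-averaged law therefore gives probability zero to each of the countably
many patterns $P$. Such a limit is translation invariant, so its configurations
are almost surely recurrent, by Poincar\'e's theorem. By Lemma 1 they have no
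corners. Hence the time average of the corner density $n_c$ tends to zero.

A configuration is determined by its corners, one row and one column. The
entropy per site $s$ of the $\xi$-averaged law thus obeys
\[
s\le-n_c\ln n_c-(1-n_c)\ln(1-n_c)+2/L .
\]
The mutual information of $\xi$ and $\sigma$ is at most $Ns$. If they were
independent, $\sum_x\xi_x\sigma_x$ would be Gaussian with variance $N$. The
entropy inequality $\mu(g)\le S(\mu|\nu)+\ln\nu(e^g)$ then gives
$\theta M\le s+\theta^2/2$ for all $\theta$, that is $M^2\le2s$. Theorem 1
follows by concavity.

\paragraph*{Solvable glassy states ---}
Consider well separated grains, with number density $\rho$, translated together
at random. Reversing the spins of half of a periodic array makes the
magnetization zero, and only adds two rigid flat walls. We let $\beta\to\infty$
at fixed $L$. The results do not depend on $L$, so they persist if $L\to\infty$
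slowly enough, a limit covered by Theorem 1.

On the scale $\tau_1$, each move of cost $4$ is followed at once by
zero-temperature relaxation. This is first-order degenerate perturbation theory
for a finite matrix~\cite{Kato}. It is analytic in the fields, so we may
differentiate with respect to them.

First take squares of side at least $4$ with one corner particle missing. At
barrier $4$, the vacancy can only travel along a side to another corner. All
other paths have barrier at least $8$ and are not taken at times $t\ll\tau_2$.
For $\tau_1\ll t-t_w$ and $t\ll\tau_2$, the vacancy thus occupies corner $i$
with weight $e^{-2\lambda\xi_i}$. This gives
$T\chi_\lambda=3\rho+O(\lambda^2)$. Corners, entropy and response all survive,
so \emph{the exponent $8$ in Theorem 1 cannot be lowered}.

Next take an $8\times8$ square and remove its upper right quarter. Number the
four sites resting on the resulting terrace from $1$ to $4$, starting at the
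wall, and occupy them as ${\circ}{\circ}{\bullet}{\bullet}$. The only move of
cost at most $4$ leads to ${\circ}{\bullet}{\circ}{\bullet}$. In fields
$T\lambda_i$ its rate is $e^{-4\beta+2\lambda_2-2\lambda_3}$.

Three downhill moves are then possible, each of rate $1$. One undoes the first
move. The others lead to ${\bullet}{\circ}{\circ}{\bullet}$ and
${\circ}{\bullet}{\bullet}{\circ}$. Both relax through
${\bullet}{\circ}{\bullet}{\circ}$ to ${\bullet}{\bullet}{\circ}{\circ}$, which
is absorbing on the scale $\tau_1$. Each grain therefore flips four spins once,
at the rate $\kappa e^{2\lambda_2-2\lambda_3}$, with
$\kappa=\frac23e^{-4\beta}$. Summing over the four sites,
\be
C(t,s)=1-8\rho\,(e^{-\kappa s}-e^{-\kappa t}),\qquad
T\chi(t,s)=8\rho\,\kappa(t-s)\,e^{-\kappa t}.
\ee
With $q=C(\infty,s)$, the ratio is
\be
X(t,s)=e^{-\kappa(t-s)}=\frac{C(t,s)-q}{1-q}.
\ee
A continuously varying $X(C)$, as reported in~\cite{K}, is thus realized
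exactly by this model. Yet each grain ends in a unique state. A non-trivial
ratio in the glassy regime need not reflect a non-trivial overlap distribution
of the states reached by the dynamics.

\paragraph*{Growing length and the $t^{1/3}$ law ---}
From now on $T<T_c$ is fixed and we follow the quench. We take $L\to\infty$
first, along any subsequence on which the monotone functions $\phi(t)$
converge. Let $\alpha=2\beta+\ln\tanh\beta$ be the surface tension in units of
$T$. We define
\be
l(t)=\frac{\alpha}{\phi(t)},\qquad
\bar l(t)=\Big[\frac1t\int_0^t\frac{ds}{l(s)^2}\Big]^{-1/2}.
\ee
This is the free-energy counterpart of the excess-energy length of~\cite{K}.
Let $a=N^{-1}\av{\sum_bc_b}$ be the exchange rate per site, $a_{eq}$ its
equilibrium value, and $\Gamma=\min(a_{eq},m^2)$.

\medskip\noindent{\bf Theorem 2.} \emph{For every $T<T_c$, $l(t)\to\infty$ and}
\be
\limsup_{t\to\infty}\frac{\bar l(t)}{t^{1/3}}\le
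250\,\Big(\frac{\alpha\Gamma}{m^4}\Big)^{1/3}.
\label{third}
\ee

At low temperature $a_{eq}\simeq2e^{-8\beta}$, from isolated minority spins,
and the bound on $\bar l$ is of order $(\beta t/\tau_2)^{1/3}$. Near $T_c$,
where $m^2\sim\alpha^{1/4}$, it is of order
$\alpha^{-1}(\alpha^{15/4}t)^{1/3}$. These are the Lifshitz--Slyozov form and
the scaling form for the expected dynamic exponent $15/4$.

Following the strategy of~\cite{KO}, we compare a dynamic and a static
inequality. Let $m_R=\mathcal A\sigma$ be the average of the spins over an
$R\times R$ square, and $F_R=\av{m_R^2}$. Apply Eq.~(\ref{speed}) to
$g=\sum_xm_R(x)^2=\sigma\cdot Q\sigma$, with $Q=\mathcal A^T\mathcal A$. Writing
$v=\sigma^b-\sigma$,
\[
\nabla_bg=v\cdot Q(\sigma+\sigma^b)=2v\cdot Q\sigma+v\cdot Qv .
\]
The lattice gradient of the kernel of $\mathcal A$ has $\ell^1$ norm $2/R$, and
$v\cdot Qv\le8/R^3$. The first form gives $|\nabla_bg|\le8/R$. The second
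gives, by Young's inequality,
$\av{\sum_b(\nabla_bg)^2}\le128N(\sqrt{F_R}+R^{-2})^2/R^2$. Hence
\be
|\dot F_R|\le\frac8R\sqrt{\gamma|\dot\phi|},\qquad
\gamma=\min\{a,(\sqrt{F_R}+R^{-2})^2\}\le2 .
\label{dyn}
\ee
In particular,
\be
F_R(t)\le R^{-2}+8\sqrt{2t\phi(0)}/R .
\label{diff}
\ee
The static inequality says that a small excess free energy forces order on a
large scale.

\medskip\noindent{\bf Lemma 2.} \emph{For any translation invariant laws with
$\phi\to0$, $R\to\infty$ and $L/R\to\infty$,}
\be
F_R\ge m^2\,(1-160R\phi/\alpha)-o(1).
\label{stat}
\ee

We use a random-cluster coarse graining~\cite{FK}. Open each satisfied bond
with probability $1-e^{-2\beta}$. This leaves the relative entropy of the joint
law equal to $N\phi$. Dual paths are those that cross only closed bonds.

Under $\pi$, and given the bonds outside the box of radius $K$ around a dual
site, that site is joined to the boundary of the box with probability at most
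$8Ke^{-\alpha K}$. Indeed, by monotonicity and duality~\cite{FK}, this
probability is at most the central magnetization of a box with $+$ boundary at
the dual temperature. The Simon--Lieb inequality~\cite{SL} bounds that
magnetization by the sum of $8K$ two-point functions, each at most
$e^{-\alpha K}$.

Tile the dual lattice with $K\times K$ blocks, $K$ being a large fixed power of
$2$. A block is \emph{bad} if a dual path starting in it travels a distance
$K$. Among any $j$ blocks, at least $j/16$ have disjoint $K$-neighborhoods. All
$j$ are therefore bad with $\pi$-probability at most
$(8K^3e^{-\alpha K})^{j/16}\le e^{-2\theta j}$, where $\theta=\alpha K/40$. We
also take $K$ large enough that $e^\theta\ge32$.

Let $Y_n$ count the blocks in bad clusters of at least $n$ blocks. A block
belongs to at most $16^j$ connected sets of size $j$. Summing over collections
of disjoint connected sets,
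\[
\ln\pi(e^{\theta Y_n})\le\frac N{K^2}\sum_{j\ge n}(16e^{-\theta})^j
\le\frac N{K^2}\,2^{1-n}.
\]
By the entropy inequality, a given block lies in such a cluster with
$\mu$-probability at most $40K\phi/\alpha+2^{1-n}$.

Fix $r\gg K$, and take $x,y$ in one $R\times R$ square, more than $4r$ apart.
Join them by a path made of two straight segments. If no open path connects the
boxes of radius $r$ around $x$ and $y$, some dual circuit surrounds one of the
boxes or winds around the torus. This circuit crosses our path at a distance
$d\ge r$ from $\{x,y\}$, and there it belongs to a bad cluster of at least
$d/K$ blocks. The path meets $2R/K+O(1)$ blocks, of which $O(n)$ are at
distance about $nK$ from $\{x,y\}$. The boxes are thus disconnected with
probability at most $80R\phi/\alpha+o(1)+\epsilon_r$. Here and below,
$\epsilon_r$ denotes quantities that vanish as $r\to\infty$.

Let $\zeta_x$ be the spin on the innermost open circuit around $x$ between the
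radii $r$ and $2r$, or $0$ if there is none. In the phase $\pm$, with
probability $1-\epsilon_r$, this circuit exists and belongs to the infinite
cluster, so that $\zeta_x=\pm1$. By (F1) and the ergodicity of the phases,
$\av{(m_r(x)-m\zeta_x)^2}\le\epsilon_r+o(1)$. Nonzero labels agree when their
boxes are connected, so
\[
\av{\zeta_x\zeta_y}\ge1-160R\phi/\alpha-o(1)-\epsilon_r .
\]
Finally, $m_R$ equals the average of $m_r(x)$ over the square up to $O(r/R)$.
Averaging over $x,y$ and letting $r\to\infty$ last proves Lemma 2.

We next show that $\phi(t)\to0$, by a two-block estimate in the manner
of~\cite{GPV}. We need the moving particle lemma~\cite{Yau}: in $L^2(\pi)$,
\be
\|\nabla_{xy}g\|\le{\rm const}(\beta)\,|x-y|\,\max_b\|\nabla_bg\| ,
\label{move}
\ee
the maximum being over nearest-neighbor bonds. We recall why it holds at all
temperatures. Exchanges are bounded operators, so $\|\nabla_{xy}g\|$ obeys the
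triangle inequality up to a constant. It thus suffices to treat $x,y$ at even
distance on a row. Condition on all spins except every second one from $x$ to
$y$. These are then independent, with at most five different laws. Exchanges
between sites with the same law preserve the measure, so along any chain of
such sites the triangle inequality holds with a factor $2$. The gaps between
consecutive sites with one law contain only the other laws. Induction on the
number of laws bounds $\|\nabla_{xy}g\|$ by a constant times the sum of the
norms for consecutive sites. Squaring and averaging over the conditioning gives
Eq.~(\ref{move}).

Since $\phi$ is monotone, $\phi(t)-\phi(2t)\to0$. There are thus times in
$[t,2t]$ at which $D=o(1/t)$. By Eq.~(\ref{diff}) we can choose $R\gg\sqrt t$
such that both $F_R$ and $R^2D$ tend to zero at these times. Take $R$, and two
fixed integers $r,k$, to be powers of $2$. Tile the torus with $R\times R$
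squares and cut these into $r\times r$ cells. Within each square, group the
cells at random into sets $U$ of $k$ cells. Let $\pi_U$ be the product of the
Gibbs measures of these cells with free boundaries.

The entropy of $\mu$ is at least the sum over $U$ of the entropies of
$\sigma_U$ given the spins outside $U$. Only $2N/r$ bonds join different cells.
Conditioning further on the mean magnetization $m_U$ of $U$, we find
\be
\phi\le O(\beta/r)+\frac1{|U|}\av{S(\mu'|\pi')}
+\frac1{|U|}\av{-\ln\pi_U(m_U)} .
\label{split}
\ee
Here $\mu'$ and $\pi'$ are $\mu$ and $\pi$ conditioned on $m_U$ and on the
spins outside $U$, and the averages include the choice of $U$. The logarithmic
Sobolev inequality on a finite set bounds $\av{S(\mu'|\pi')}$ by
${\rm const}(r,k,\beta)\sum_{x,y\in U}\|\nabla_{xy}\sqrt f\|^2$. By
Eqs.~(\ref{dir}) and (\ref{move}), this is $O(R^2D)$ and vanishes.

Under $\pi_U$, the variable $m_U$ has mean zero and variance at most $1/k$. So
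some value in $[-2/\sqrt k,2/\sqrt k]$ has probability at least $1/(2|U|+2)$.
Moving to another value by flipping $j$ spins divides the probability by at
most $e^{8\beta j}\binom{|U|}{j}$. The last term of Eq.~(\ref{split}) is
therefore at most
\[
\av{\omega(|m_U|+2/\sqrt k)}+\ln(2|U|+2)/|U| ,
\]
where $\omega$ is bounded, depends only on $\beta$, and tends to zero at zero.
The random grouping gives $\av{m_U^2}\le F_R+1/k$. Letting $t\to\infty$ and
then $r,k\to\infty$ proves that $\phi(t)\to0$. Also $\phi(t)>0$ at finite $t$,
since otherwise Eqs.~(\ref{diff}) and (\ref{stat}) would conflict at large $R$.

We can now prove Eq.~(\ref{third}). Choose
$R=\lfloor\alpha/(320\phi(t))\rfloor$, so that $F_R(t)\ge m^2/2-o(1)$. By (F1)
and $\sqrt{F_R}\le\sqrt{F_r}+O(r/R)$, for any $\epsilon>0$ we have
$\gamma\le\Gamma+\epsilon$ after some time $t_0$, for all large $R$. Moreover
$F_R(t_0)\to0$. Put $I(t)=\int_0^t\phi^2ds$. Equation~(\ref{dyn}) and the
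Cauchy--Schwarz inequality give
\[
\frac{m^2}2-o(1)\le\frac8R\Big[(\Gamma+\epsilon)\,I
\int_{t_0}^t\frac{|\dot\phi|}{\phi^2}\,ds\Big]^{1/2}
\le\frac8R\Big[\frac{(\Gamma+\epsilon)\,I}{\phi(t)}\Big]^{1/2}.
\]
Thus $\liminf I\phi\ge J=(\alpha m^2/5120)^2/\Gamma$. Since
$d(I^3)/dt=3(I\phi)^2$, we get $\liminf I^3/t\ge3J^2$. Inserting this in
$\bar l=\alpha\sqrt{t/I}$ proves Theorem 2.

\paragraph*{Violation of the FDT at late times ---}
The length $l$ also controls the fluctuation-dissipation plot.

\medskip\noindent{\bf Theorem 3.} \emph{Let $T<T_c$. Let $t_w\to\infty$ and
$\lambda\to0$ with $\lambda^2l(t_w)\to\infty$. Then}
\be
\sup_{t\ge t_w}\Big|T\chi_\lambda(t,t_w)
-\min\{1-C(t,t_w),\,1-m^2\}\Big|\longrightarrow0 .
\label{fd}
\ee
\emph{Moreover $C(t,t_w)\to0$ as $t\to\infty$ at fixed $t_w$, so the whole
broken line is traced.}\medskip

By Theorem 2, the window $l(t_w)^{-1/2}\ll\lambda\ll1$ is not empty. The idea
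of the proof is that the bulk of the domains extracts, in a bounded time,
almost all the free energy that the field can supply. As $G$ cannot increase,
the response cannot change afterwards. Let $P_u$ be the zero-field semigroup,
$C_{eq}(u)=\av{\sigma_0P_u\sigma_0}_+\ge m^2$, and
$\cE(g,g')=\frac12\sum_b\av{c_b\nabla_bg\,\nabla_bg'}_+$.

\emph{(i) $C_{eq}(u)\to m^2$.} By the spectral theorem, $P_u\sigma_0$ converges
in $L^2$ of the $+$ phase, and $\cE(P_u\sigma_0,P_u\sigma_0)\to0$. The limit
$\psi$ is thus invariant under exchanges of neighbors, and hence of any two
spins. When $\sigma_x\ne\sigma_y$, their exchange flips both. As $y\to\infty$,
the effect on $\psi$ of flipping $y$ vanishes in $L^2$, by local approximation.
By mixing, the change $\Delta$ of $\psi$ under a flip at $x$ then satisfies
$\av{\Delta^2(1-m\sigma_x)}_+=0$. So $\psi$ is tail measurable and equals $m$.

\emph{(ii) Bounded time differences.} Let $\psi$ be an odd local function.
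Gaussian integration by parts turns $\av{\xi_0\psi}/\lambda$ into the linear
response of $\psi$ to the field at the origin, in the presence of the other
fields. By (F1), (F2) and the equilibrium FDT,
\be
\lambda^{-1}\av{\xi_0\,\psi(t_w+u)}\longrightarrow
\av{\psi\,(\sigma_0-P_u\sigma_0)}_+ ,
\label{short}
\ee
uniformly for bounded $u$. Likewise $C(t_w+u,t_w)\to C_{eq}(u)$. Taking
$\psi=\sigma_0$ proves Eq.~(\ref{fd}) for $t-t_w\le u_0$, with any fixed $u_0$.
Set $\delta=C_{eq}(2u_0)-m^2$. By (i), $\delta$ is small when $u_0$ is large.

\emph{(iii) The free energy dissipated up to $u_0$.} Equation~(\ref{speed})
implies
\[
ND\ge2\,\frac{d\av g}{dt}-\frac12\Big\langle\sum_bc_b(\nabla_bg)^2\Big\rangle .
\]
Take $g=\lambda\sum_x\xi_x\psi_x$, where the $\psi_x$ are the translates of
$\psi$, and integrate over a bounded interval of $u$. The first term is given
by Eq.~(\ref{short}). In the second, the spins become independent of $\xi$ as
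$\lambda\to0$. Therefore
\[
\int D\,du\ge\lambda^2\int\big[2\cE(\psi,P_u\sigma_0)-\cE(\psi,\psi)\big]du
-o(\lambda^2).
\]
Local functions form a core of the generator~\cite{Liggett}. We may thus cut
$[0,u_0]$ into short intervals and choose $\psi$ on each of them arbitrarily
close to $P_u\sigma_0$ in the Dirichlet norm. Since
$\int_0^{u_0}\cE(P_u\sigma_0,P_u\sigma_0)du=\frac12[1-C_{eq}(2u_0)]$ and
$G(t_w)=\alpha/l(t_w)=o(\lambda^2)$, we obtain
\be
G(t)\le-\tfrac12\lambda^2(1-m^2-\delta)+o(\lambda^2)
\quad\text{uniformly in }t\ge t_w+u_0 .
\label{upper}
\ee

\emph{(iv) Stochastic stability.} Let $p(\lambda)$ be the $\xi$-average of
$N^{-1}\ln\pi(e^{\lambda\sum\xi_x\sigma_x})$. We claim that, with $L\to\infty$
first,
\be
p(\lambda)\le\tfrac12\lambda^2(1-m^2)+o(\lambda^2).
\label{stab}
\ee
This needs proof, because in two dimensions any random field destroys
long-range order~\cite{AW}. Write $[\,\cdot\,]$ for averages in $\pi^\xi$, and
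a bar for the average over $\xi$. Integration by parts gives
$p'=\lambda(1-\overline{[\sigma_0]^2})$. By convexity of the relative entropy,
the law $\overline{\pi^\xi}$ has $\phi\le\lambda p'-p\le\lambda^2$. Lemma 2
with $R\simeq\lambda^{-3/2}$ then gives $\overline{[m_R^2]}\ge m^2-o(1)$.

On this scale the thermal fluctuations of $m_R$ are small. Integrating by parts
once more, as in~\cite{SS}, and summing over the sites of the square,
\[
\overline{[m_R^2]-[m_R]^2}
=\frac1{\lambda R^2}\,\overline{[m_R]\textstyle\sum_x\xi_x}
\le\frac1{\lambda R}\longrightarrow0 .
\]
Hence $\overline{[\sigma_0]^2}\ge\overline{[m_R]^2}\ge m^2-o(1)$. Integrating
$p'$ gives Eq.~(\ref{stab}).

\emph{(v) The response is frozen.} The entropy inequality gives
$\phi\ge\lambda'M-p(\lambda')$ for every $\lambda'$. Put
$\lambda'=(1+z)\lambda$ and use Eqs.~(\ref{upper}) and (\ref{stab}). Then
\[
z\,[T\chi_\lambda-(1-m^2)]\le\tfrac12(\delta+z^2)+o(1).
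\]
Optimizing over $z$ of either sign yields
$|T\chi_\lambda-(1-m^2)|\le\sqrt\delta+o(1)$, uniformly in $t\ge t_w+u_0$.

\emph{(vi) The correlation.} For $t'=t-u_0\ge t_w$, the Markov property gives
$C(t,t_w)=\av{\sigma_0(t_w)\,(P_{u_0}\sigma_0)(t')}$. Let
$Q=\mathcal A^T\mathcal A$ now be built from squares of side $r$. In the $+$
phase, $P_{u_0}\sigma_0$ and $(Q\sigma)_0$ are at $L^2$ distances
$\sqrt\delta$ and $\epsilon_r$ from $m$. The square of their difference is
even, and $\phi(t')\le\phi(t_w)$. By (F1) we may replace one by the other, and
the Cauchy--Schwarz inequality gives
\be
|C(t,t_w)|\le\sqrt{F_r(t_w)F_r(t')}+\sqrt\delta+\epsilon_r+o(1),
\label{corr}
\ee
where $o(1)$ vanishes as $t'\to\infty$.

Letting $t_w\to\infty$ and then $r\to\infty$, we find
$C\le m^2+\sqrt\delta+o(1)$, uniformly in $t\ge t_w+u_0$. Together with (v),
this bounds the difference in Eq.~(\ref{fd}) by $2\sqrt\delta+o(1)$, and
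$\delta$ is arbitrarily small. At fixed $t_w$, let instead $t$, $r$ and $u_0$
tend to infinity in this order. Equations~(\ref{diff}) and (\ref{corr}) give
$C\to0$. This proves Theorem 3.

\paragraph*{Discussion ---}
We derived from the microscopic dynamics how the glassy regime of~\cite{K} ends
and what follows it. No homogeneous preparation keeps a polycrystal or a glassy
response, on time average, beyond $\beta e^{8\beta}$, and some keep both at all
times short of $e^{8\beta}$. At every $T<T_c$ the time-averaged length obeys a
$t^{1/3}$ bound, and the weak-field fluctuation-dissipation plot becomes
exactly that of an infinite effective temperature.

Several questions remain open. Our solvable glasses are prepared states in a
slowly growing volume. We have not proved that the infinite system, quenched
from a random state, stays on a plateau until $\tau_2$, as suggested
in~\cite{Huse,K}. Theorem 1 does not exclude straight stripes, which have
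energy but neither entropy nor response. Theorem 2 gives no matching lower
bound, and it concerns the excess free energy rather than the excess energy.
Finally, Theorem 3 includes the order of limits of~\cite{FMPP}, but not the
strict linear response, in which $\lambda\to0$ before $t_w\to\infty$.

\end{document}
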